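# Finite-time blow-up for the heat-conducting Hall-MHD system in a perfectly conducting ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incompressible, viscous, resistive and heat-conducting Hall-MHD system in a ball with a perfectly conducting no-slip wall. We first prove that smooth solutions can blow up in finite time, without any external force, whenever the resistivity $\nu(\theta)$ is convex, nonincreasing and square integrable at infinity. This includes Spitzer's law $\nu(\theta)=\theta^{-3/2}$. The fluid may start from rest, with a magnetic field arbitrarily small in $H^s$ for any given $s<\frac32$. For constant resistivity, that is, for the usual Hall-MHD system, we construct global solutions with $\|B_0\|_{H^{3/2}}\approx A$ whose current is amplified by a factor at least $e^{cA^2}$. For the magnetic field divided by the distance to the symmetry axis, we also obtain the matching upper bound $e^{CA^2}$.

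## 1. Introduction

We consider the heat-conducting incompressible Hall-magnetohydrodynamics (Hall-MHD) system in the ball $\Omega=\{x\in\mathbb R^3:|x-e_3|<1\}$:
$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla P=J\times B,\\
\partial_tB+\nabla\times E=0,\qquad E=\nu(\theta)J+\kappa J\times B-u\times B,\\
\partial_t\theta+u\cdot\nabla\theta-\lambda\Delta\theta=\nu(\theta)|J|^2+\frac\mu2|\nabla u+\nabla u^T|^2,\\
\operatorname{div}u=\operatorname{div}B=0,\qquad J=\nabla\times B.
\end{cases}\tag{1.1}
$$
The unknowns are the velocity $u$, the magnetic field $B$, the temperature $\theta$ and the pressure $P$. The viscosity $\mu$, the Hall coefficient $\kappa$ and the heat conductivity $\lambda$ are positive constants. The resistivity $\nu\in C^\infty(0,\infty)$ is always assumed to be **positive, nonincreasing and convex**. The wall is no-slip, perfectly conducting and thermally insulating:
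$$
u=0,\qquad B\cdot n=0,\qquad E\times n=0,\qquad \partial_n\theta=0\qquad\text{on }\partial\Omega.\tag{1.2}
$$
If $\nu$ is constant, then $(u,B)$ solves the usual viscous resistive Hall-MHD system. For a fully ionized plasma, the classical law is $\nu(\theta)=\nu_0\theta^{-3/2}$ [23].

Let us review the related results. Acheritogaray et al. [1] derived the Hall-MHD system and identified the nonlinear condition $E\times n=0$ as the physically relevant one at a wall. In $\mathbb R^3$, Chae, Degond and Liu [2] obtained global weak solutions and local smooth solutions, and Chae and Lee [3] gave blow-up criteria. Danchin and Tan [6] and Zhang [26] reached the regularity $B_0\in H^{3/2}$, which is critical for the scaling $B\mapsto B(L^2t,Lx)$, and proved global existence for small data. Fan, Huang and Nakamura [8] proved global regularity in $\mathbb R^3$ for large axisymmetric data with swirl-free velocity and purely azimuthal magnetic field. For bounded domains, see Mulone and Solonnikov [19] and Tan [24].

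The main question left by this theory is whether large solutions stay smooth; see [12] for a recent account. The singularity and ill-posedness results of Chae and Weng [4] and Jeong and Oh [11] concern zero resistivity. Dai's construction [5] has zero resistivity and an external force. The recent blow-up solutions of the Navier–Stokes equations [21, 15], which solve the forced Hall-MHD system with $B=0$, need a smooth force. To the best of our knowledge, no unforced blow-up from smooth data was known for a Hall-MHD system with both viscosity and resistivity.

Write $r=(x_1^2+x_2^2)^{1/2}$, $z=x_3$ and $x^\perp=(-x_2,x_1,0)$. The origin is the south pole of $\Omega$. We call axisymmetric data *admissible* if

- $u_0\in C_c^\infty(\Omega)$ is divergence free;
- $B_0=\Pi_0x^\perp$ with $0\le\Pi_0\in C_c^\infty(\Omega)$;
- $\theta_0\in C^\infty(\overline\Omega)$, $\theta_0\ge1$ and $\partial_n\theta_0=0$.

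Such data generate a unique solution with $B=\Pi x^\perp$, smooth for positive times, on a maximal interval $[0,T^*)$; see Proposition 2.1. For $0<R\le R_0:=1/100$, set
$$
\mathcal E_0=\|u_0\|_{L^2}^2+\|B_0\|_{L^2}^2,\qquad \Phi_R=\iint_{\{R\le r\le2R,\ z\le r\}}|B_0|\,dr\,dz .
$$
Thus $\Phi_R$ is the initial magnetic flux through a meridian section of size $R$ near the pole. Our main result is the following.

**Theorem 1.1.** *Assume that*
$$
\int_1^\infty\nu(\theta)^2\,d\theta<\infty.\tag{1.3}
$$
*There is a constant $C_*=C_*(\mu,\kappa,\lambda,\nu)$ such that, if admissible data satisfy*
$$
\Phi_R>C_*(R^2+R\,\mathcal E_0)\tag{1.4}
$$
*for some $R\le R_0$, then $T^*\le R^2$ and*
$$
\limsup_{t\to T^*}\big(\|u(t)\|_{L^\infty}+\|J(t)\|_{L^\infty}\big)=\infty .
$$

**Remark 1.1.** Fix a nonzero axisymmetric $f\in C_c^\infty(\{1<r<2,\ \frac12<z<1\})$ with $0\le f\le1$, and take
$$
u_0=0,\qquad \theta_0=1,\qquad B_0(x)=\frac AR\,f\Big(\frac xR\Big)x^\perp .\tag{1.5}
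$$
Then $\Phi_R\approx AR^2$ and $\|B_0\|_{H^s}\approx AR^{3/2-s}$ for $s\ge0$. Hence (1.4) holds for one fixed large $A$ and all small $R$. As $R\to0$, these blow-up data remain bounded in $H^{3/2}$ and tend to zero in every $H^s$ with $s<\frac32$.

**Remark 1.2.** The proof of $T^*\le R^2$ uses the momentum equation only through the energy inequality. It therefore applies to the electron MHD system, in which $u\equiv0$ and the momentum equation is dropped. In that case it is $\|J\|_{L^\infty}$ that blows up.

For constant resistivity, the same mechanism produces exponentially small scales.

**Theorem 1.2.** *Let $\nu$ be constant. There are $c,A_0>0$, depending only on $\mu,\kappa,\nu$, with the following property. If admissible data satisfy $\Phi_R\ge AR^2$ and $\mathcal E_0\le R$ for some $A\ge A_0$ and $R\le R_0$, then either $T^*\le R^2$ or*
$$
\sup_{t\le R^2}\|J(t)\|_{L^\infty}\ge\sup_{t\le R^2}\|\Pi(t)\|_{L^\infty}\ge R^{-1}e^{cA^2}.
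$$

The second alternative does occur, and the exponent $A^2$ is optimal for $\Pi=|B|/r$.

**Theorem 1.3.** *Let $\nu$ be constant. For all sufficiently large $A$ and all $R\le A^{-3}$, the solution with data (1.5) is global, and*
$$
\sup_{t\ge0}\|B(t)\|_{L^\infty}\le CA,\qquad e^{cA^2}\le R\,\sup_{t\ge0}\|\Pi(t)\|_{L^\infty}\le e^{CA^2},
$$
*where $c,C>0$ are independent of $A$ and $R$.*

**Remark 1.3.** For $R=A^{-3}$, every Sobolev norm of the data is bounded by a power of $A$. So for the usual Hall-MHD system in a conducting ball, $\|J\|_{L^\infty}$ admits no a priori bound that is polynomial in a Sobolev norm of the data. We do not prove blow-up for constant resistivity, and our arguments use the wall in an essential way. The regularity problem in $\mathbb R^3$ is not settled here.

**Remark 1.4.** Let us explain the mechanism. The flux through a meridian half-disc can be lost only on the axis. The Hall term carries it to the wall, and then along the wall to the south pole, at a rate of order $A^2$. In each dyadic shell around the pole, resistivity removes flux at a rate at most $C\nu^2$, whatever the size of the shell. For constant $\nu$, the flux must therefore cross about $A^2$ shells. However, the Joule heat released in each shell raises the temperature in all smaller shells by a fixed amount. Under (1.3), all the shells together remove flux only at the finite rate $C\sum_j\nu(1+cj)^2$, and a larger flux forces a singularity.

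The Burgers structure of the Hall term for azimuthal fields is well known [25, 1, 4]. Fast transport of the field along a conducting electrode, with dissipation independent of the resistivity, is known in plasma physics [13, 10]. Our estimates combine the test function method of Mitidieri and Pohozaev [18], Nash's heat kernel bound [20] and a stopping-time argument.

Section 2 contains the local theory and the basic inequalities. Theorems 1.1, 1.2 and 1.3 are proved in Sections 3, 4 and 5.

**Notation.** The constants $c,C>0$ may depend on $\mu,\kappa,\lambda$ and the function $\nu$, and in Section 5 also on $f$. We write $\nu$ for $\nu(\theta(t,x))$, and subscripts $r,z,y$ on scalar functions denote derivatives. We let $D$ be the meridian half-disc, with measure $dm=r\,dr\,dz$. Its boundary arc $\Gamma$ has arc length $d\sigma$, normal $n=(r,z-1)$ and tangent $\tau=(1-z,r)$. We set
$$
\Gamma_\rho=\Gamma\cap\{r\le\rho,\ z<1\},\qquad
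\Delta_5=\partial_r^2+\tfrac3r\partial_r+\partial_z^2,\qquad \Delta^*=\partial_r^2-\tfrac1r\partial_r+\partial_z^2 .
$$
On the lower half of $\Gamma$ we have $0\le z\le r$ and $\partial_\tau(r+z)\ge1$.

## 2. Preliminaries

For $B=\Pi x^\perp$, put $b=r\Pi$ and $g=r^2\Pi$. Then
$$
J=\frac{\nabla g\times x^\perp}{r^2},\qquad |J|=\frac{|\nabla g|}r,\qquad J\times B=-\Pi\nabla g=-r\Pi^2e_r-\nabla\frac{|B|^2}2.\tag{2.1}
$$
Since $J\cdot e_3=g_r/r$, integration in $r$ gives $\|\Pi\|_{L^\infty}\le\frac12\|J\|_{L^\infty}$. For axisymmetric $u$ and $\theta$, the induction equation and its boundary conditions are equivalent to
$$
\begin{cases}
\partial_t\Pi+u\cdot\nabla\Pi-2\kappa\Pi\Pi_z=\nu\Delta_5\Pi+\nabla\nu\cdot\nabla\Pi+2\dfrac{\nu_r}r\Pi&\text{in }D,\\[4pt]
\nu(\partial_n\Pi+2\Pi)=\kappa\Pi\big(r\partial_\tau\Pi+2(1-z)\Pi\big)&\text{on }\Gamma.
\end{cases}\tag{2.2}
$$
We regard $\Pi$ as a function on the ball $\{|X-e_5|<1\}\subset\mathbb R^4\times\mathbb R$, radial in the first four variables. The skew matrix defined by $\mathsf M\xi=\xi_5(X-e_5)-((X-e_5)\cdot\xi)e_5$ satisfies
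$$
n\cdot\mathsf M\nabla\Pi=r\partial_\tau\Pi,\qquad\operatorname{div}(\Pi\,\mathsf M\nabla\Pi)=4\Pi\Pi_z.\tag{2.3}
$$
So (2.2) is an oblique derivative problem. It is also a conormal problem for the matrix $\nu\,\mathrm{Id}-\kappa\Pi\mathsf M$.

We use the following linear results in a ball of $\mathbb R^d$. Here $p>d+2$, and $C^\alpha$, $C^{1+\alpha}$ are parabolic Hölder spaces up to the boundary.

**Lemma 2.1** ([7, 14, 17, 22]). *The following statements hold with the corresponding estimates.*

*(i) Let $a>0$ be continuous, $v$ bounded, $F\in L^p$, and $\beta,H\in C^{1+\alpha}$ with $\beta\cdot n>0$. For smooth compatible initial data, the problem*
$$\partial_tw-a\Delta w+v\cdot\nabla w=F,\qquad \beta\cdot\nabla w=H\ \text{ on the boundary}$$
*has a unique solution in $W^{2,1}_p\subset C^{2-(d+2)/p}$. The same holds for the no-slip Stokes system with a force in $L^p$.*

*(ii) Let the matrix $\mathsf a$ be bounded and uniformly elliptic, let $v,H$ be bounded, and let $F\in L^p$. Bounded solutions of*
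$$\partial_tw-\operatorname{div}(\mathsf a\nabla w)+v\cdot\nabla w=F,\qquad n\cdot\mathsf a\nabla w=H\ \text{ on the boundary}$$
*are Hölder continuous for positive times. If $\mathsf a$ and $H$ are Hölder continuous, they are in $C^{1+\alpha}$ for positive times, for some $\alpha>0$.*

**Proposition 2.1.** *Admissible data generate a unique maximal axisymmetric solution with $u,\Pi,\theta\in C^{1+\alpha}([0,T]\times\overline\Omega)$ for all $T<T^*$. It is smooth for $t>0$, and $\theta\ge1$. If $T^*<\infty$, then $\|u\|_{L^\infty}+\|J\|_{L^\infty}$ is unbounded on $[0,T^*)$. If in addition $\nu$ is constant, then $\|u\|_{L^\infty}+\|\Pi\|_{L^\infty}$ is unbounded.*

*Proof.* Fix $\alpha\in(0,1)$ and $p$ with $7/p<1-\alpha$. Consider axisymmetric triples $(\tilde u,\tilde\Pi,\tilde\theta)$ that take the initial values and lie within distance $\frac12$ of them in $C^{1+\alpha}([0,T]\times\overline\Omega)$. Extend them constantly in time to $[0,1]$. By Lemma 2.1(i), we solve three linear problems in turn.

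1. Solve the Stokes system for $u$, with force $\tilde J\times\tilde B-\tilde u\cdot\nabla\tilde u$.
2. Solve the heat equation for $\theta$, with drift $\tilde u$ and source computed from the given triple. The maximum principle gives $\theta\ge1$.
3. Solve (2.2) for $\Pi$ with $\nu=\nu(\theta)$, using $\tilde u$ and $\tilde\Pi$ in all other coefficients and in all terms of order zero. The source lies in $L^p$ of the five-dimensional ball because $|\theta_r/r|\le|\nabla^2\theta|$.

The resulting map is continuous, and its range is bounded in $C^{2-7/p}$ uniformly in $T$. For small $T$, Schauder's theorem gives a fixed point. Parabolic regularity makes it smooth for $t>0$.

Uniqueness follows from the $L^2$ estimate for the difference of two solutions. The condition $E\times n=0$ removes the boundary term, and $(\delta J\times B)\cdot\delta J=0$. All remaining terms are absorbed by the dissipation and Gronwall's inequality, since first derivatives are bounded.

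Suppose that $T^*<\infty$ and that $u$ and $J$, hence also $\Pi$, are bounded. By (2.1), the Lorentz force is bounded modulo a gradient. Lemma 2.1(i) and interpolation give $u\in W^{2,1}_p$ up to $T^*$ for all finite $p$, and then $\theta\in W^{2,1}_p$. Thus $\nu$ is bounded below, $\nu\in C^{1+\alpha}$ and $\nu_r/r\in L^p$. By (2.3) and Lemma 2.1(ii), $\Pi$ and then $\nabla\Pi$ are Hölder continuous up to $T^*$. Schauder estimates give smoothness up to $T^*$, and the construction above continues the solution. This is a contradiction. If $\nu$ is constant, the estimates for $u$ and $\Pi$ do not involve $\theta$ and use only the boundedness of $u$ and $\Pi$. ∎

In particular $\nu\le\nu(1)$. The energy identity
$$
\frac12\frac d{dt}\big(\|u\|_{L^2}^2+\|B\|_{L^2}^2\big)+\mu\|\nabla u\|_{L^2}^2+\int_\Omega\nu|J|^2dx=0\tag{2.4}
$$
gives $\int_0^{T^*}\|\nabla u\|_{L^2}^2dt\le C\mathcal E_0$.

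For the rest of this section, fix $T<T^*$ and restrict all time integrals to $[0,T]$. Let $u^r$ be the radial velocity, so that $|u^r|/r\le|\nabla u|$. Set
$$
\mathcal L\varphi=\partial_t\varphi+u\cdot\nabla\varphi+\nu\Delta^*\varphi+\nabla\nu\cdot\nabla\varphi .
$$

**Lemma 2.2.** *Let $S\in C^{1,1}(\mathbb R)$ with $S(0)=0$, and put $Q(g)=\int_0^g\xi S'(\xi)\,d\xi$ and $N(g)=gS'(g)-S(g)$. Let $\varphi\in C^2([0,T]\times\overline D)$. If $S'(0)=0$, or if $\varphi$ vanishes near the axis, then*
$$
\begin{aligned}
\frac d{dt}\int_D\frac S{r^2}\varphi\,dm+\int_D\nu S''|J|^2\varphi\,dm
={}&\int_D\Big(\frac S{r^2}\mathcal L\varphi+\frac{2N}{r^2}\frac{u^r}r\varphi-\frac{2\kappa Q}{r^4}\varphi_z\Big)dm\\
&-\int_\Gamma\Big(\frac{\kappa Q}{r^2}\partial_\tau\varphi+\frac{\nu S}r\partial_n\varphi\Big)d\sigma,
\end{aligned}\tag{2.5}
$$
*where $S,S'',Q,N$ are evaluated at $g$.*

*Proof.* Let $\psi=S'(g)\varphi$. The field $W=\psi x^\perp/r^2$ is Lipschitz. Since $E\times n=0$, we have $\int\partial_tB\cdot W\,dx=-\int E\cdot\nabla\times W\,dx$. By (2.1), this reads
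$$
\int_D\frac{\psi\,\partial_tg}{r^2}dm=-\int_D\frac{\nu\nabla g\cdot\nabla\psi}{r^2}dm+\int_D\frac{g\,u\cdot\nabla\psi}{r^2}dm+\kappa\int_D\frac g{r^2}(g_z\psi_r-g_r\psi_z)\,dr\,dz .
$$
The integrations by parts below give no terms on the axis, because either $\varphi$ vanishes near it or $S,Q,N=O(r^4)$.

In the first term on the right, $\nabla g\cdot\nabla\psi=S''|\nabla g|^2\varphi+\nabla S\cdot\nabla\varphi$. Integrating the last product by parts gives all the terms of (2.5) that contain $\nu$.

In the second term, $g\,u\cdot\nabla\psi=S\,u\cdot\nabla\varphi+u\cdot\nabla(N\varphi)$. Since $u$ is divergence free and vanishes on the wall, this gives the terms that contain $u$.

With $q=Q/r^2$, the third term equals
$$
\kappa\int_D\Big(q_z\varphi_r-q_r\varphi_z-\frac{2q}r\varphi_z\Big)dr\,dz=-\kappa\int_\Gamma q\,\partial_\tau\varphi\,d\sigma-2\kappa\int_D\frac Q{r^4}\varphi_z\,dm
$$
by Green's formula. ∎

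Taking $S(g)=\frac12\min\{g,0\}^2$ and $\varphi=1$, and applying Gronwall's inequality, we see that $g\ge0$ for all $t<T^*$.

We shall use test functions $\varphi=(1-Z)_+^4$, where $Z\ge0$, $Z_z\ge0$ and $Z(T,\cdot)\ge1$. Put $\omega=4(1-Z)_+^3$. Then $\nabla\varphi=-\omega\nabla Z$ and $\varphi\le\omega/4$. By convexity, $\mathcal L\varphi\ge-\omega\mathcal LZ$. If $0\le S'\le1$, then $Q'\ge SS'$ on $[0,\infty)$, so $Q\ge S^2/2$. Integrating (2.5) in time, we obtain
$$
\begin{aligned}
\iint\nu S''|J|^2\varphi\,dm\,dt\ge{}&\int_D\frac{S(g_0)}{r^2}\varphi(0)\,dm+\iint_\Gamma\omega\Big(\frac{\kappa Q}{r^2}\partial_\tau Z-\frac{\nu S}r|\nabla Z|\Big)d\sigma\,dt\\
&+\iint\omega\Big(\frac{\kappa S^2}{r^4}Z_z-\frac S{r^2}\mathcal LZ-\frac{|N|}{r^2}|\nabla u|\Big)dm\,dt .
\end{aligned}\tag{2.6}
$$
The case $S(g)=g$ gives a bound on the initial flux that is additive in $Z$.

**Lemma 2.3.** *Let $Z=\sum_i\zeta_i$ be a finite sum of nonnegative functions of class $C^2$ for $r>0$, with $\partial_z\zeta_i\ge0$. Suppose that $Z\ge1$ near the axis and at $t=T$. Then*
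$$
\int_Db_0\,(1-Z(0))_+^4\,dr\,dz\le C\sum_i\mathcal K(\zeta_i),
$$
*where, with the convention $0/0=0$,*
$$
\mathcal K(\zeta)=\iint_{\{Z<1\}}\frac{(\mathcal L\zeta)_+^2}{\zeta_z}\,dm\,dt+\iint_{\Gamma\cap\{Z<1\}}\Big(\nu b|\nabla\zeta|-\frac\kappa2b^2\partial_\tau\zeta\Big)_+d\sigma\,dt .
$$
*If one of the summands is $\zeta=\ell_+^4$ with $\ell_z>0$, then on $\{Z<1\}$*
$$
\frac{(\mathcal L\zeta)_+^2}{\zeta_z}\le C\,\frac{|\mathcal L\ell|^2+\nu^2|\nabla\ell|^4}{\ell_z}\,\mathbf 1_{\{\ell>0\}},\qquad|\nabla\zeta|\le4|\nabla\ell|\,\mathbf 1_{\{\ell>0\}}.\tag{2.7}
$$

*Proof.* For $S(g)=g$ we have $S''=N=0$, $S/r^2=\Pi$ and $Q/r^2=b^2/2$. Use in (2.6), for each $i$, the inequality
$$
\Pi\,\mathcal L\zeta_i-\kappa\Pi^2\partial_z\zeta_i\le\frac{(\mathcal L\zeta_i)_+^2}{4\kappa\,\partial_z\zeta_i}.
$$
For (2.7), note that $\ell<1$ on $\{Z<1\}$, that $\zeta_z=4\ell_+^3\ell_z$, and that $\mathcal L\zeta=4\ell_+^3\mathcal L\ell+12\nu\ell_+^2|\nabla\ell|^2$. ∎

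The next lemma controls the first-order coefficients of $\mathcal L$. Set
$$
\mathcal C(s,\rho)=\{(t,x)\in[0,T]\times\Omega:|t-s|<\rho^2,\ |x|<\rho\},\qquad U(s,\rho)=\int_{|t-s|<\rho^2}\|\nabla u\|_{L^2}^2dt .
$$

**Lemma 2.4.** *For $s\in[0,T]$ and $\rho>0$,*
$$
\iint_{\mathcal C(s,\rho)}\big(|u|^2+|\nabla\nu|^2\big)dx\,dt\le C\rho^3\sup_{\mathcal C(s,2\rho)}\nu^2+C\rho^2U(s,2\rho).
$$

*Proof.* Hölder's and Sobolev's inequalities give $\iint_{\mathcal C(s,2\rho)}|u|^2\le C\rho^2U(s,2\rho)$. Since $\nu'\le0\le\nu''$ and the heat source is nonnegative,
$$
(\partial_t+u\cdot\nabla-\lambda\Delta)\nu(\theta)\le0,\qquad\partial_n\nu(\theta)=0 .
$$
Multiply by $\nu\eta^2$, where $\eta$ is a standard cutoff between the two cylinders. Including the possible contribution of $t=0$, we get
$$
\iint|\nabla\nu|^2\eta^2\le C\rho^3\sup_{\mathcal C(s,2\rho)}\nu^2+\frac C\rho\iint_{\mathcal C(s,2\rho)}\nu^2|u| .
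$$
Finally, $\rho^{-1}\nu^2|u|\le\rho^{-2}\nu^2+\nu(1)^2|u|^2$. ∎

We also need a lower bound for the Neumann fundamental solution $G_u(t,x;t',y)$ of $\partial_t+u\cdot\nabla-\lambda\Delta$.

**Lemma 2.5.** *There is $\varepsilon_0\in(0,1)$ such that, if $\rho\le R_0$, $\rho^2\le t-t'\le10\rho^2$ and $\int_{t'}^t\|\nabla u\|_{L^2}^2\le\varepsilon_0\rho$, then*
$$
G_u(t,x;t',y)\ge c\rho^{-3}\qquad\text{for all }x,y\in\Omega\text{ with }|x|,|y|\le4\rho .
$$

*Proof.* Let $h=t-t'$, and let $\mathcal G_u(t,t')$ be the evolution operator. Since $u$ is divergence free and vanishes on the wall, Nash's argument [20] gives
$$
\|\mathcal G_u(t,t')\|_{L^p\to L^q}\le Ch^{-\frac32(\frac1p-\frac1q)}\qquad(1\le p\le q\le\infty,\ h\le1),
$$
with $C$ independent of $u$. Let $F\in L^2$ and $v(s)=\mathcal G_0(s,t')F$. Then $\|\nabla v\|_{L^2_sL^2_x}\le C\|F\|_{L^2}$ and $\|\nabla v(s)\|_{L^\infty}\le C(s-t')^{-5/4}\|F\|_{L^2}$. Splitting Duhamel's formula at the midpoint $\bar t$, we find
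$$
\begin{aligned}
\|(\mathcal G_u-\mathcal G_0)(t,t')F\|_{L^\infty}&\le\frac Ch\int_{t'}^{\bar t}\|u\|_{L^6}\|\nabla v\|_{L^2}\,ds+C\int_{\bar t}^t(t-s)^{-\frac14}\|u\|_{L^6}\|\nabla v\|_{L^\infty}ds\\
&\le Ch^{-1}\|u\|_{L^2(t',t;L^6)}\|F\|_{L^2}.
\end{aligned}
$$
The adjoint equation has the same form, so the same bound holds from $L^1$ to $L^2$. Now write
$$
(\mathcal G_u-\mathcal G_0)(t,t')=(\mathcal G_u-\mathcal G_0)(t,\bar t)\,\mathcal G_u(\bar t,t')+\mathcal G_0(t,\bar t)\,(\mathcal G_u-\mathcal G_0)(\bar t,t').
$$
This gives $|G_u-G_0|\le Ch^{-7/4}\|u\|_{L^2L^6}\le C\varepsilon_0^{1/2}\rho^{-3}$. The Neumann heat kernel of a ball satisfies $G_0\ge ch^{-3/2}e^{-C|x-y|^2/h}$ [16]. It remains to choose $\varepsilon_0$ small. ∎

## 3. Proof of Theorem 1.1

By Proposition 2.1, it suffices to assume that $T^*>T:=R^2$ and to prove
$$
\Phi_R\le C(R^2+R\mathcal E_0).\tag{3.1}
$$

For each $j\ge0$, divide $[0,T]$ into $4^j$ equal intervals, which form generation $j$. Such an interval $I$ has center $t_I$ and length $\rho_I^2$, where $\rho_I=2^{-j}R$. Put
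$$
U_I=U(t_I,8\rho_I),\qquad\nu_I=\sup_{\mathcal C(t_I,8\rho_I)}\nu .
$$
Lemma 2.4 gives
$$
\frac1{\rho_I}\iint_{\mathcal C(t_I,4\rho_I)}\big(|u|^2+|\nabla\nu|^2\big)dx\,dt\le C\big(\nu_I^2\rho_I^2+\rho_IU_I\big).\tag{3.2}
$$
Within each generation, the time intervals defining $U_I$ have bounded overlap. So (2.4) gives
$$
\sum_I\rho_IU_I\le CR\,\mathcal E_0,\tag{3.3}
$$
where the sum runs over all generations.

We call $I$ *quiet* if $U_I\le\varepsilon_0\rho_I$. We call $I$ *active* if
$$
\int_{|t-t_I|<2\rho_I^2}\int_{\Gamma_{\rho_I}}g^2\,d\sigma\,dt>V\rho_I^5,\tag{3.4}
$$
where the constant $V$ is fixed in the first step.

**First step: An active interval produces heat**

**Proposition 3.1.** *If $V$ is large enough, then every active quiet interval with $t_I+3\rho_I^2\le T$ satisfies*
$$
\int_{|t-t_I|<3\rho_I^2}\int_{\Omega\cap\{|x|<4\rho_I\}}\nu|J|^2\,dx\,dt\ge\rho_I^3 .
$$

*Proof.* Write $\rho=\rho_I$. We use (2.6) with
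$$
S'(g)=\min\{g_+/\rho,1\},\qquad Z=\frac{r+z}{4\rho}+\frac{(t-t_I)^2}{9\rho^4}.
$$
For $g\ge0$ we have
$$
0\le S''\le\frac1\rho,\qquad0\le N\le S,\qquad Q\ge\frac{g^2}2-\frac{\rho^2}6 .
$$
The set $\{Z<1\}$ is contained in $\{|t-t_I|<3\rho^2,\ |x|<4\rho\}$.

On its intersection with the wall, $\partial_\tau Z\ge1/(4\rho)$ and $|\nabla Z|\le1/\rho$. By $Q\ge S^2/2$ and Young's inequality,
$$
\frac{\kappa Q}{r^2}\partial_\tau Z-\frac{\nu S}r|\nabla Z|\ge\frac{\kappa Q}{8\rho r^2}-\frac C\rho .
$$
On the region of integration in (3.4) we have $r\le\rho$ and $Z\le\frac{17}{18}$, so $\omega\ge c$. Hence the wall integral in (2.6) is at least $(cV-C)\rho^2$.

In the interior, $Z_z=1/(4\rho)$ and $\Delta^*Z\le0$. Thus $\mathcal LZ\le C\rho^{-2}+C\rho^{-1}(|u|+|\nabla\nu|)$ on $\{Z<1\}$. By Young's inequality and (3.2), the last integral in (2.6) is at least
$$
-C\rho\iint_{\mathcal C(t_I,4\rho)}\Big(\frac1{\rho^4}+\frac{|u|^2+|\nabla\nu|^2}{\rho^2}+|\nabla u|^2\Big)dx\,dt\ge-C\rho^2-C\rho U_I\ge-C\rho^2 .
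$$
The initial term is nonnegative. Therefore $\rho^{-1}\iint_{\{Z<1\}}\nu|J|^2\ge(cV-C)\rho^2$, and we fix $V$ so that $cV-C\ge1$. ∎

**Second step: Summation of the resistivity over the active intervals**

**Proposition 3.2.** *Under (1.3),*
$$
\sum_{I\ \mathrm{active}}\nu_I^2\rho_I^2\le C(R^2+R\mathcal E_0).
$$

*Proof.* If $I$ is not quiet, then $\nu_I^2\rho_I^2\le C\rho_IU_I$, and these terms are summed by (3.3). Let $\mathcal A$ be the family of active quiet intervals.

Duhamel's formula for the temperature gives
$$
\theta(t,x)\ge1+\int_0^t\!\!\int_\Omega G_u(t,x;t',y)\,(\nu|J|^2)(t',y)\,dy\,dt' .\tag{3.5}
$$
Let $I'\in\mathcal A$ and $t\le T$, and suppose that
$$
4\rho_{I'}^2\le t-t_{I'}\le7\rho_{I'}^2,\qquad|x|\le4\rho_{I'}.\tag{3.6}
$$
Then Proposition 3.1 applies to $I'$. By Lemma 2.5, the times $t'$ with $\rho_{I'}^2\le t-t'\le10\rho_{I'}^2$ contribute at least a fixed $c>0$ to (3.5). Each $t'$ lies in this range for at most two generations. Hence, if (3.6) holds for intervals of $k$ different generations, then $\theta(t,x)\ge1+ck/2$.

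Introduce the shifted intervals
$$
I^+=[t_I+5\rho_I^2,\ t_I+6\rho_I^2)\subset[0,7R^2].
$$
Within one generation they are disjoint. For $I\in\mathcal A$ and $s\in I^+$, let $k_I(s)$ be the number of $I'\in\mathcal A$ with $\rho_{I'}\ge\rho_I$ and $s\in(I')^+$. All but at most four of these satisfy $\rho_{I'}\ge16\rho_I$. For such $I'$, every point $(t,x)\in\mathcal C(t_I,8\rho_I)$ satisfies (3.6), because $|t-s|\le70\rho_I^2\le\rho_{I'}^2$. Consequently,
$$
\nu_I\le\nu\big(1+c\,(k_I(s)-4)_+\big)\qquad\text{for all }s\in I^+ .
$$
For fixed $s$, the numbers $k_I(s)$ with $s\in I^+$ are distinct positive integers. Thus
$$
\sum_{I\in\mathcal A}\nu_I^2\rho_I^2=\int_0^{7R^2}\sum_{I\in\mathcal A}\nu_I^2\,\mathbf 1_{I^+}(s)\,ds\le7R^2\sum_{k\ge1}\nu\big(1+c(k-4)_+\big)^2 .
$$
The series converges by (1.3) and the monotonicity of $\nu$. ∎

**Third step: Construction of the test function**

Since $T<T^*$, the function $\Pi$ is bounded on $[0,T]\times\Omega$. The left-hand side of (3.4) is therefore $O(\rho_I^7)$, so all sufficiently short intervals are inactive. The size of this bound on $\Pi$ will not enter any constant.

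Let $\mathcal F$ be the family of maximal inactive intervals. It is a finite partition of $[0,T]$, so
$$
\sum_{I\in\mathcal F}\rho_I^2=R^2 .\tag{3.7}
$$
Define $Z=\zeta_0+\zeta_1+\sum_{I\in\mathcal F}\zeta_I$, where
$$
\zeta_0=\frac{r+z}{8R}+\frac tT,\qquad\zeta_1=\Big(\frac zr-1\Big)_+^4,\tag{3.8}
$$
$$
\zeta_I=(\ell_I)_+^4,\qquad\ell_I=2+\frac{r^2(z-4r)}{\rho_I^3}-\frac{(t-t_I)^2}{\rho_I^4}.
$$
All these functions are nonnegative and nondecreasing in $z$. We record three properties.

(a) On $\{Z<1\}$ we have $r+z<8R$ and $0\le z<2r$.

(b) If $t\in I\in\mathcal F$ and $r\le\rho_I/2$, then $\ell_I\ge2-\frac12-\frac14>1$, so $Z\ge1$.

(c) If $z\le2r$ and $\ell_I>0$, then $r<\rho_I$ and $|t-t_I|<2\rho_I^2$.

By (b) and the finiteness of $\mathcal F$, we have $Z\ge1$ near the axis. Also $Z(T)\ge1$. By (c), $Z(0)=\zeta_0(0)\le\frac12$ on $\{R\le r\le2R,\ z\le r\}$. Lemma 2.3 therefore gives
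$$
\Phi_R\le C\Big(\mathcal K(\zeta_0)+\mathcal K(\zeta_1)+\sum_{I\in\mathcal F}\mathcal K(\zeta_I)\Big).\tag{3.9}
$$

**Fourth step: The flux estimate**

For $\zeta_0$, we have $\Delta^*\zeta_0\le0$. On the relevant part of the wall, $\partial_\tau\zeta_0\ge1/(8R)$, so the wall integrand is at most $C/R$ by Young's inequality. Hence
$$
\mathcal K(\zeta_0)\le C\Big(\frac{R^4}T+T+\frac1R\iint_{\mathcal C(0,8R)}\big(|u|^2+|\nabla\nu|^2\big)dx\,dt\Big).\tag{3.10}
$$
By Lemma 2.4, this is at most $C(R^2+R\mathcal E_0)$.

Next, let $I\in\mathcal F$ and $\rho=\rho_I$. On $\{Z<1,\ \ell_I>0\}$, properties (a) and (c) give
$$
\partial_z\ell_I=\frac{r^2}{\rho^3},\qquad|\nabla\ell_I|\le\frac{Cr^2}{\rho^3},\qquad|\partial_t\ell_I|+|\Delta^*\ell_I|\le\frac C{\rho^2}.
$$
By (2.7), the interior and wall integrands of $\mathcal K(\zeta_I)$ are bounded there by
$$
\frac C{\rho r^2}+\frac C\rho\big(|u|^2+|\nabla\nu|^2\big)\qquad\text{and}\qquad\frac{C(g^2+r^2)}{\rho^3},
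$$
respectively, and they vanish elsewhere. The integral of $(\rho r^2)^{-1}dm$ over $\{0\le z<2r<2\rho\}$ is $2$. Using (3.2) and the fact that $I$ is inactive, we obtain $\mathcal K(\zeta_I)\le C(\rho_I^2+\rho_IU_I)$. By (3.3) and (3.7),
$$
\sum_{I\in\mathcal F}\mathcal K(\zeta_I)\le C(R^2+R\mathcal E_0).
$$

Finally, $\zeta_1$ has no wall term, because $z\le r$ on the lower half of $\Gamma$. For $\ell=z/r-1$ and $0\le z<2r$, we have $\ell_z=1/r$, $|\nabla\ell|\le C/r$ and $|\Delta^*\ell|\le C/r^2$. So (2.7) gives
$$
\mathcal K(\zeta_1)\le C\iint_{\{Z<1\}}\Big(\frac{\nu^2}{r^3}+\frac{|u|^2+|\nabla\nu|^2}r\Big)dm\,dt .\tag{3.11}
$$
By Lemma 2.4, the part where $r\ge R$ is at most $C(R^2+R\mathcal E_0)$.

By (b), the rest of $\{Z<1\}$ is covered, up to a null set, by the shells
$$
I\times\{\rho_I/2<r\le\rho_I,\ z<2r\},
$$
where $I$ runs over the intervals that contain a member of $\mathcal F$. Such an interval either belongs to $\mathcal F$ or is active. By (3.2), its shell contributes at most $C(\nu_I^2\rho_I^2+\rho_IU_I)$ to (3.11). Proposition 3.2, (3.3) and (3.7) now give
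$$
\mathcal K(\zeta_1)\le C(R^2+R\mathcal E_0).
$$
Inserting the three bounds into (3.9) yields (3.1), and Theorem 1.1 is proved. ∎

## 4. Proof of Theorem 1.2

Assume that $T^*>R^2$, and let $0<T\le R^2$. Define $\rho$ by
$$
\rho^{-1}=\max\Big\{R^{-1},\ \sup_{t\le T}\|\Pi(t)\|_{L^\infty}\Big\}.
$$
We apply Lemma 2.3 to $Z=\zeta_0+\zeta_1+\zeta_2$, with $\zeta_0,\zeta_1$ as in (3.8) and
$$
\zeta_2=\Big(2+\frac{r^2(z-4r)}{\rho^3}\Big)_+^4 .
$$
As before, $\{Z<1\}\subset\{\rho/2<r<8R,\ z<2r\}$, and $\zeta_2=0$ where $r\ge\rho$ and $z\le2r$. Thus $\Phi_R\le C\sum_{i=0}^2\mathcal K(\zeta_i)$.

On $\{Z<1\}$ we have $r\approx|x|$, so Hardy's inequality and (2.4) give
$$
\iint_{\{Z<1\}}\frac{|u|^2}r\,dm\,dt\le CR\iint\frac{|u|^2}{|x|^2}\,dx\,dt\le CR\mathcal E_0 .
$$
Since $\nabla\nu=0$, the estimates (3.10) and (3.11) become
$$
\mathcal K(\zeta_0)\le C\Big(\frac{R^4}T+T+R\mathcal E_0\Big),\qquad\mathcal K(\zeta_1)\le C\Big(T\log\frac{8R}\rho+R\mathcal E_0\Big).
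$$
Both integrands of $\mathcal K(\zeta_2)$ are supported in $\{r\le\rho\}$. By (2.7), the interior one is at most $C(\rho^{-3}+|u|^2/\rho)$. The wall integrand is at most $C/\rho$, because $b=r\Pi\le1$ there. So $\mathcal K(\zeta_2)\le C(T+R\mathcal E_0)$. Altogether,
$$
\Phi_R\le C_1\Big(\frac{R^4}T+T\log\frac{8R}\rho+R\mathcal E_0\Big).
$$

Let $A\ge4C_1$ and take $T=4C_1R^2/A$. Since $\mathcal E_0\le R$, the first and third terms are each at most $AR^2/4$. Therefore
$$
\log\frac{8R}\rho\ge\frac{A^2}{8C_1^2}.
$$
For large $A$ this forces $\rho<R$, and so $\sup_{t\le T}\|\Pi\|_{L^\infty}=\rho^{-1}\ge R^{-1}e^{cA^2}$. ∎

## 5. Proof of Theorem 1.3

The data (1.5) satisfy $\Phi_R\ge cAR^2$ and $\mathcal E_0\le CA^2R^3\le R$. Once the solution is known to be global, the lower bound follows from Theorem 1.2.

Replacing $(t,u,\Pi)$ by $(\nu t,u/\nu,\kappa\Pi/\nu)$, we may take $\nu=\kappa=1$ in (2.2). This only multiplies $A$, the viscosity and the Lorentz force by constants. Then (2.2) reads $\partial_t\Pi+\mathcal N[\Pi]=0$ and $\mathcal B[\Pi]=0$, where
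$$
\mathcal N[\Pi]=u\cdot\nabla\Pi-2\Pi\Pi_z-\Delta_5\Pi,\qquad\mathcal B[\Pi]=\partial_n\Pi+2\Pi-\Pi\big(r\partial_\tau\Pi+2(1-z)\Pi\big).
$$
Put $L=8R$ and $M=A/R$. Then $ML=8A$, $\Pi_0\le M$ and $g_0\le ML^2/16$.

### 5.1. A stationary supersolution

**Proposition 5.1.** *For large $A$ and $R\le1/A$, there is a smooth axisymmetric function $\overline\Pi>M$ on $\overline\Omega\cap\{r\le L\}$ such that $\mathcal N[\overline\Pi]>0$ whenever $|u|\le1$, and $\mathcal B[\overline\Pi]>0$ on the wall. Moreover,*
$$
r\overline\Pi\le C_2A,\qquad\overline\Pi\le R^{-1}e^{CA^2}.\tag{5.1}
$$

*Proof.* We fix first a small $\delta\in(0,1)$, then a large $K$, and then let $A$ be large. Let $h(r)=1-\sqrt{1-r^2}$ and set
$$
y=z-h(r),\qquad\Lambda=KA^2,\qquad l=Le^{-\Lambda},\qquad d=(r^2+y^2+l^2)^{1/2}.
$$
Define the following functions of $d$:
$$
a=\frac2{1+\delta\log(d/l)},\qquad\chi=1+\frac{\delta d}{d+L},\qquad\epsilon=3\chi\sqrt a .
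$$
The supersolution is
$$
\overline\Pi=M+\frac1w,\qquad w=(1+a)y+\epsilon d .
$$
If $d\le2L$, then $\sqrt a\ge c/A$. If $d>2L$, then $y\ge L$. In both cases
$$
w\ge c\max\{r,l\}/A,\tag{5.2}
$$
which gives (5.1). We also have $0<a\le2$, $d\,a'=-\delta a^2/2$, and
$$
d|a'|+d^2|a''|+d|\epsilon'|+d^2|\epsilon''|\le C\delta\epsilon
$$
with an absolute constant $C$.

*The interior inequality.* We first compute in the variables $(r,y)$, with gradient $\widetilde\nabla$ and five-dimensional Laplacian $\widetilde\Delta$. Put $\xi=y/d$ and
$$
\gamma=ya'+(\epsilon d)'=(1+O(\delta))\epsilon .
$$
Then $\widetilde\nabla w=(1+a)e_y+\gamma\widetilde\nabla d$, so $w_y\ge1$. Since $|\widetilde\nabla d|\le1$ and $\widetilde\Delta d\ge4/d$,
$$
\widetilde\Delta w=\gamma\widetilde\Delta d+\big(ya''+(\epsilon d)''\big)|\widetilde\nabla d|^2+2a'\xi\ge(4-C\delta)\frac\epsilon d .
$$
We have $2a(1+a)\le\frac23\epsilon^2$, $2(1+2a)\le\frac{10}3(1+a)$ and $w/d=(1+a)\xi+\epsilon$. Therefore
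$$
2\big(|\widetilde\nabla w|^2-w_y\big)\le2a(1+a)+2(1+2a)\gamma\xi+2\gamma^2\le\Big(\frac{10}3+C\delta\Big)\frac{\epsilon w}d .
$$
We fix $\delta$ so small that these two bounds imply $w\widetilde\Delta w\ge2(|\widetilde\nabla w|^2-w_y)$.

Returning to the variables $(r,z)$ replaces $\partial_r$ by $\partial_r-h'\partial_y$, where $|h'|\le2r$. We have $|\widetilde\nabla w|\le C$, $|w_r|\le C\epsilon$ and $|\widetilde\nabla^2w|\le C/d$. So the Laplacian of $w$ changes by $O(1)$, and the squared gradient changes by $O(r\epsilon+r^2)$. The latter is $O(w)$, by (5.2) and $r\le8/A$. For $|u|\le1$ we conclude that
$$
w^3\mathcal N[\overline\Pi]=w\Delta_5w-2\big(|\nabla w|^2-w_z\big)+2Mww_z-w\,u\cdot\nabla w\ge(2M-C)w>0 .
$$

*The lower wall.* Here $y=0$, $d\le2L$, $w=\epsilon d$ and $w_y=1+a$. With $\beta=1-z\in(0,1]$, the boundary derivatives in the variables $(r,y)$ are $\partial_\tau=\beta\partial_r$ and $\partial_n=r\partial_r-\beta^{-1}\partial_y$. Put
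$$
q=\frac{rw_r}w=\frac{r^2}{d^2}\Big(1-\frac{\delta a}4+\frac{d\chi'}\chi\Big)\in[0,2).
$$
Then
$$
\begin{aligned}
w^2\mathcal B[\overline\Pi]&=\frac{1+a}\beta+w(2+2Mw-q)-\beta(1+Mw)(2+2Mw-q)\\
&>1+a-(1+Mw)(2+2Mw-q).
\end{aligned}
$$
Since $(1+a)/(1+Mw)\ge1+a-3Mw$, it suffices to show that $q\ge1-a+5Mw$. We have
$$
\frac{l^2}{d^2}\le\frac a2,\qquad\frac{d\chi'}\chi\ge\frac{\delta d}{18L},\qquad5Mw\le240A\sqrt a\,\frac dL .
$$
So it is enough to check that
$$
240A\sqrt a\,\frac dL\le\frac a4+\frac{r^2}{d^2}\,\frac{\delta d}{18L}.\tag{5.3}
$$
If $d\ge Le^{-\Lambda/2}$, then $r^2/d^2\ge\frac12$ and $A\sqrt a\le2(\delta K)^{-1/2}$. Thus (5.3) holds once $K$ is fixed large enough. If $d\le Le^{-\Lambda/2}$, then $\sqrt a\ge c/A$ gives $240Ae^{-\Lambda/2}\le\sqrt a/4$ for large $A$, and (5.3) holds again.

*The upper wall.* Here $w\ge1$, $|\nabla\overline\Pi|\le C$ and $1-z\le-\frac12$. Hence $\mathcal B[\overline\Pi]\ge\overline\Pi^2-C\overline\Pi-C>0$, since $\overline\Pi>M$ is large. ∎

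### 5.2. Global existence

Set $X(t)=\sup_{s\le t}\|u(s)\|_{L^\infty}$ and $Y(t)=\int_0^t\|u\|_{L^\infty}ds$. For a small constant $\eta\le1$, let $[0,T_1)\subset[0,T^*)$ be the maximal interval on which
$$
X\le\eta,\qquad Y\le R^{3/2},\qquad g\le ML^2 .\tag{5.4}
$$
We improve each of these bounds on $[0,T_1)$.

We have $\Pi\le M<\overline\Pi$ at $t=0$ and on $\{r=L\}$. Suppose that $\Pi$ touches $\overline\Pi$ for the first time at some point of the five-dimensional region $\{r<L\}$. At an interior point we would get $0=\partial_t\Pi+\mathcal N[\Pi]\ge\mathcal N[\overline\Pi]>0$. At a wall point the tangential derivatives agree and $\partial_n\Pi\ge\partial_n\overline\Pi$, so $0=\mathcal B[\Pi]\ge\mathcal B[\overline\Pi]>0$. Both are impossible.

Hence $\Pi<\overline\Pi$ for $r\le L$. For $r\ge L$, (5.4) gives $\Pi\le M$ and $b\le8A$. Taking $C_2\ge8$, we obtain
$$
\|B\|_{L^\infty}\le C_2A,\qquad\|\Pi\|_{L^\infty}\le R^{-1}e^{CA^2}.\tag{5.5}
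$$

In particular, $g\le ML^2/4$ for $r\le r_1:=2L/C_2$. For $r\ge r_1$, the function $g$ solves
$$
\partial_tg+u\cdot\nabla g-2\Pi g_z-\Delta^*g=\frac{2u^r}rg,\qquad\partial_ng=b\,\partial_\tau g\quad\text{on }\Gamma .
$$
Since $Y/r_1\le CR^{1/2}$, the maximum principle for oblique derivative problems gives
$$
g\le\tfrac14ML^2e^{2Y/r_1}\le\tfrac12ML^2 .
$$

It remains to estimate the velocity. In a ball, $\|B\|_{H^1}\le C\|J\|_{L^2}$ for divergence-free fields with $B\cdot n=0$. Hence (2.4) implies $\int_0^{T_1}e^{ct}\|B\|_{L^6}^2dt\le C\mathcal E_0$. By (5.5), interpolation and Hölder's inequality,
$$
\|B\|_{L^8}^2\le\|B\|_{L^\infty}^{3/2}\|B\|_{L^2}^{1/2}\le CA^2R^{3/4},\qquad\int_0^{T_1}\|B\|_{L^8}^2dt\le CA^{1/2}\int_0^{T_1}\|B\|_{L^6}^{3/2}dt\le CA^2R^{9/4}.
$$
Let $\mathbb A$ be the Stokes operator and $\mathbb P$ the Helmholtz projection. The standard semigroup estimates [9, 22] give
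$$
\|e^{-t\mathbb A}\mathbb P\operatorname{div}F\|_{L^\infty}\le Ct^{-7/8}e^{-ct}\|F\|_{L^4}.
$$
Apply this to $u\otimes u$ and $B\otimes B$ in Duhamel's formula. Since $u_0=0$,
$$
X\le C\eta X+CA^2R^{3/4},\qquad Y\le C\eta Y+CA^2R^{9/4}.
$$
Fix $\eta$ so that $C\eta\le\frac12$. As $A^2R^{3/4}\le CA^{-1/4}$, we obtain $X\le\eta/2$ and $Y\le R^{3/2}/2$ for large $A$.

All the bounds in (5.4) have been improved, so $T_1=T^*$. Thus $u$ and $\Pi$ are bounded on $[0,T^*)$, and Proposition 2.1 gives $T^*=\infty$. The upper bounds of Theorem 1.3 are (5.5). ∎
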